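\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\mathrm{Ad}}

\title{Twisted loop groups and the degree of the Weyl map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Baird's description of the cohomology of the
classifying space of a twisted loop group $L_\sigma G$ as a ring of Weyl
invariants. Injectivity comes from the degree of the twisted Weyl map, and
surjectivity from the localization theorem with complex coefficients. The
argument also shows that $G$ need not be semisimple, that the coefficients need
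not be a field, and that no hypothesis on the components of the fixed subgroup
is required.
\end{abstract}

\section{Introduction}

Let $\sigma$ be an automorphism of a compact, connected Lie group $G$. Under
pointwise multiplication, the continuous paths $\gamma:[0,1]\to G$ with
$\gamma(1)=\sigma(\gamma(0))$ form a topological group, the \emph{twisted loop
group} $L_\sigma G$. We write $LG$ when $\sigma$ is the identity. The purpose of
this paper is to give a short proof of the following theorem.

\begin{thm}\label{main}
Let $G$ be a compact, connected Lie group with Weyl group $W$, and let $\sigma$
be an automorphism whose class in $Out(G)$ has finite order $m$. Let $S$ be a
maximal torus in the identity component $G_0^\sigma$ of the fixed subgroup
$G^\sigma$. Then $T=C_G(S)$ is a maximal torus of $G$, and
$W_\sigma=N_G(S)/T$ is a subgroup of $W$. If $m$ and $|W_\sigma|$ are invertible
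in a commutative ring $R$, then restriction is an injection
$$H^*(BL_\sigma G;R)\hookrightarrow H^*(BLG_0^\sigma;R)$$
whose image is the ring of invariants $H^*(BLG_0^\sigma;R)^{W_\sigma}$.
\end{thm}

The action of $W_\sigma$ comes from conjugation on $S$. The ring
$H^*(BLG_0^\sigma;R)$ embeds in $H^*(BLS;R)$, and a class is called invariant
if it is fixed by $W_\sigma$ in the larger ring. This is the meaning given to
the invariants by the proof in \cite[\S5]{ba}; see also Remark \ref{reading}.

The order $m$ is always finite if $G$ is semisimple. Baird's theorem
\cite[Theorem 1.1]{ba} is the case of Theorem \ref{main} in which $G$ is
semisimple and $R$ is a field of characteristic coprime to $|W|$, $m$ and
$|\pi_0(G^\sigma)|$.

As in \cite{ba}, we replace $BL_\sigma G$ by the homotopy quotient of the
manifold $X=G$ under twisted conjugation, $g\cdot x=gx\sigma(g)^{-1}$. We then
study the \emph{Weyl map}
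$$q:G/S\times S\to X,\qquad q(gS,s)=gs\sigma(g)^{-1}.$$
Its source and target have the same dimension, and on $S$-fixed points it is
the quotient map by a finite group of order $\deg q$. These two facts are enough,
because of the following general statement.

\begin{thm}\label{general}
Let $S$ be a torus in a compact, connected Lie group $G$. Let $Z$ be a closed,
connected, oriented manifold with torsion-free homology, and let $G$ act on
$Y=G/S\times Z$ through the first factor. Let $q:Y\to X$ be a smooth $G$-map to
a closed, connected, oriented $G$-manifold of the same dimension. Suppose that a
finite group $\Gamma$ acts freely on $Y$, commuting with $G$ and leaving $q$
invariant, and that $q$ induces a bijection $Y^S/\Gamma\to X^S$. If $\deg q$ and
$|\Gamma|$ are invertible in $R$, then
$$q^*:H_G^*(X;R)\to H_G^*(Y;R)^\Gamma$$
is an isomorphism.
\end{thm}

Baird's proof, which extends the method of \cite{ba2}, examines every fibre of a
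map $G\times_{N_G(S)}T\to X$. It rests on de Siebenthal's theorem that all
stabilizers have the same rank, on Gleason's cross section theorem, on the
acyclicity in good characteristic of the quotient of a connected group by the
normalizer of a maximal torus, and on a Vietoris--Begle theorem. A further
comparison then passes from $T$ to $S$. We use none of these steps, and we need
no information about the cohomology of $G$, $BG$ or $G/T$. Our inputs are the
textbook theory of maximal tori in connected groups and the two standard tools
recalled in \S\ref{background}.

The degree of the Weyl map is classical \cite[Chapter IV]{btd}. For diagram
automorphisms, Wendt \cite[\S2.2]{we} computes it and gives the exact sequence
of Lemma \ref{fixed}, and Lemma \ref{torus}(b) is found in de Siebenthal
\cite{des}. Thus the Lie theory in \S\ref{formula} is essentially known; we prove
all of it, for arbitrary $\sigma$ as above. Reeder \cite{re} used the untwisted
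Weyl map to compute the real cohomology of $G$, obtaining surjectivity from a
dimension count. In equivariant $K$-theory, Freed, Hopkins and Teleman
\cite[\S7]{fht} split a restriction map by pushing forward along a Weyl map, and
Brylinski and Zhang \cite{bz} treat the untwisted action by combining
localization with invariant theory. Calculations for twisted loop spaces in
terms of generators are given by Kishimoto and Kono \cite{kk}. The contribution
of this paper is the surjectivity argument of \S\ref{dominated}, which needs no
dimension count or invariant theory, and the resulting proof of Theorem
\ref{main}.

\textbf{Notation:} Cohomology is singular. For a $G$-space $M$ we write
$M_{hG}=EG\times_GM$ and $H_G^*(M)=H^*(M_{hG})$, and $M^S$ is the set of points
fixed by $S$. Gothic letters denote Lie algebras, and $\sigma$ also denotes its
own derivative.

\section{Gysin maps and localization}\label{background}

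Let $G$ be a compact, connected Lie group, and let $q:Y\to X$ be a smooth
$G$-map between closed, connected, oriented $G$-manifolds of equal dimension.
For every closed subgroup $H\subseteq G$ there is a \emph{Gysin map}
$$q_!:H_H^*(Y;R)\to H_H^*(X;R)$$
(see \cite[\S2]{ab}). It is $H^*(BH;R)$-linear, it commutes with restriction to
subgroups and with change of coefficients, and it satisfies
\begin{equation}\label{pushpull}
q_!\,q^*b=(\deg q)\,b .
\end{equation}
To construct it over any $R$, embed $Y$ equivariantly in a representation $V$,
and hence in $X\times V$. Compose the Thom isomorphism of the normal bundle, the
collapse map, and the inverse Thom isomorphism of $X\times V\to X$. Each step is
$H_H^*(X;R)$-linear and natural in $H$ and $R$. Restriction to the trivial group
shows that $q_!(1)=\deg q$, which gives (\ref{pushpull}).

The second tool is Borel's localization theorem, in the form given in
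\cite[Theorem 3.5]{ab}.

\begin{thm}\label{loc}
If a torus $S$ acts smoothly on a closed manifold $M$, then the kernel and
cokernel of $H_S^*(M;\C)\to H_S^*(M^S;\C)$ are torsion modules over the
polynomial ring $H^*(BS;\C)$.
\end{thm}

\section{Cohomology of $G$-manifolds dominated by $G/S\times Z$}
\label{dominated}

We keep the hypotheses of Theorem \ref{general} and put $d=\deg q$. Since
$Y_{hG}=EG/S\times Z$, the inclusion $j:Z\to Y$, $j(z)=(S,z)$, gives an
isomorphism
\begin{equation}\label{induce}
H_G^*(Y;R)\longrightarrow H_S^*(Y;R)\stackrel{j^*}{\longrightarrow}
H_S^*(Z;R)=H^*(BS\times Z;R).
\end{equation}
The homology of $BS\times Z$ is free of finite type. Hence $H_G^*(Y;\Z)$ is
torsion-free and $H_G^*(Y;R)=H_G^*(Y;\Z)\otimes R$.

\begin{lem}\label{key}
If $a\in H_G^*(Y;\Z)$ is $\Gamma$-invariant, then $q^*q_!\,a=d\,a$.
\end{lem}

\begin{proof}
As there is no torsion, we may check this with complex coefficients. Let
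$\bar a$ be the image of $a$ in $H_S^*(Y)$. Its restriction to
$H_S^*(Y^S)=H^*(BS)\otimes H^*(Y^S)$ is $\Gamma$-invariant. Since $Y^S\to X^S$ is
a covering with group $\Gamma$, this restriction equals $q^*c$ for some
$c\in H_S^*(X^S)$.

By Theorem \ref{loc} for $X$, there is a nonzero $f_1\in H^*(BS)$ such that
$f_1c$ extends to a class $b_1\in H_S^*(X)$. Then $f_1\bar a-q^*b_1$ vanishes on
$Y^S$, so by Theorem \ref{loc} for $Y$ it is killed by a nonzero
$f_2\in H^*(BS)$. With $f=f_2f_1\neq0$ and $b=f_2b_1$ we have $f\bar a=q^*b$, and
(\ref{pushpull}) gives
$$f\,q^*q_!\,\bar a=q^*q_!\,q^*b=d\,q^*b=f\,d\,\bar a .$$
Thus $f$ kills the image of $q^*q_!\,a-d\,a$ under the isomorphism
(\ref{induce}). That image lies in the free $H^*(BS)$-module
$H^*(BS)\otimes H^*(Z)$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The map $q^*$ is injective by (\ref{pushpull}), and its values are invariant
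because $q$ is. Let $a\in H_G^*(Y;R)$ be invariant, and write $a=\sum_i r_ia_i$
with $r_i\in R$ and $a_i$ integral. Each integral class
$a_i'=\sum_{\gamma\in\Gamma}\gamma^*a_i$ is invariant, so by Lemma \ref{key}
$$d\,|\Gamma|\,a=\sum_i r_i\,d\,a_i'=q^*\Big(\sum_i r_i\,q_!\,a_i'\Big).$$
Since $d\,|\Gamma|$ is invertible, $a$ lies in the image of $q^*$.
\end{proof}

\section{Formula in terms of the fixed torus}\label{formula}

Let $G$, $\sigma$, $m$ and $S$ be as in Theorem \ref{main}. Put $T=C_G(S)$,
$N=N_G(S)$ and $W_\sigma=N/T$, and let $X$ be $G$ with the twisted conjugation
action. In this section we prove the following.

\begin{prop}\label{totorus}
If $m$ and $|W_\sigma|$ are invertible in $R$, then the inclusion
$LS\subseteq L_\sigma G$ induces an isomorphism
$$H^*(BL_\sigma G;R)\cong H^*(BLS;R)^{W_\sigma}.$$
\end{prop}

We start with the well-known model for the classifying space (compare
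\cite[\S4]{ba}).

\begin{lem}\label{model}
The spaces $BL_\sigma G$ and $X_{hG}$ are weakly equivalent, naturally in the
pair $(G,\sigma)$.
\end{lem}

\begin{proof}
The group $P$ of all paths $[0,1]\to G$ acts transitively on $X$ by
$\gamma\cdot x=\gamma(1)\,x\,\sigma(\gamma(0))^{-1}$, and the stabilizer of $1$ is
$L_\sigma G$. The orbit map has the local section
$\exp\xi\mapsto(t\mapsto\exp t\xi)$, so $X_{hP}=EP/L_\sigma G$ is a classifying
space for $L_\sigma G$. The constant paths act by twisted conjugation, and their
inclusion $G\subseteq P$ is a homotopy equivalence. Hence $X_{hG}\to X_{hP}$ is a
weak equivalence. These constructions are functorial.
\end{proof}

Because $\sigma^m$ is inner, averaging gives an inner product on $\lie g$ that
is invariant under both $G$ and $\sigma$. Because $S$ is maximal in
$G_0^\sigma$,
\begin{equation}\label{maximal}
\text{every vector of $\lie g$ fixed by both $\sigma$ and $S$ lies in $\lie s$.}
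\end{equation}
The group $T$ is $\sigma$-stable and contains $S$ in its centre. It is connected,
being the centralizer of a torus. Define $\lambda:T/S\to T/S$ by
$\lambda(t)=t\sigma(t)^{-1}$.

\begin{lem}\label{torus}
\begin{itemize}
\item[(a)] The map $\lambda$ is surjective.
\item[(b)] $T$ is a maximal torus of $G$, and $W_\sigma\subseteq W$.
\item[(c)] The kernel of $\lambda$ is killed by $m$, and so is finite.
\end{itemize}
\end{lem}

\begin{proof}
(a) By (\ref{maximal}), $\sigma$ fixes no nonzero vector of
$\lie t/\lie s\cong\lie t\cap\lie s^\perp$, so the derivative $1-\sigma$ of
$\lambda$ at the identity is invertible. The image of $\lambda$ is an orbit of
twisted conjugation in $T/S$. It is therefore open as well as compact.

(b) Choose $g\in T/S$ so that $\Ad_g\sigma$ preserves a maximal torus of $T/S$
and a system of positive roots. Then it fixes the sum of the positive coroots.
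By (a) we can write $g=\lambda(h)$, so
$\Ad_g\sigma=\Ad_h\,\sigma\,\Ad_h^{-1}$ fixes no nonzero vector. Hence $T/S$ has
no roots, which means that $[\lie t,\lie t]\subseteq\lie s$. But
$[\lie t,\lie t]$ is orthogonal to the central subalgebra $\lie s$. So $T$ is a
torus. It is maximal since any torus containing it centralizes $S$. Finally, $N$
normalizes $C_G(S)=T$.

(c) Write $\sigma^m=\Ad_g$. Then $g$ centralizes $S$, so $g\in T$ and
$\sigma^m$ is the identity on $T$. The image of the endomorphism
$t\mapsto t\,\sigma(t)\cdots\sigma^{m-1}(t)$ of $T$ is thus connected and fixed
by $\sigma$, and lies in $S$ by (\ref{maximal}). If $\sigma(t)\in tS$, it follows
that $t^m\in S$.
\end{proof}

Now let $Y=G/S\times S$, and let $q:Y\to X$ be the Weyl map
$q(gS,s)=gs\sigma(g)^{-1}$, which is $G$-equivariant. Let $\Gamma$ be the
subgroup of $N/S$ fixed by $\sigma$. It acts freely on $Y$ from the right by
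\begin{equation}\label{action}
(gS,s)\cdot nS=(gnS,\;n^{-1}s\,\sigma(n)).
\end{equation}
This action commutes with $G$ and leaves $q$ invariant.

\begin{lem}\label{fixed}
There is an exact sequence $1\to\ker\lambda\to\Gamma\to W_\sigma\to1$, and $q$
induces a bijection $Y^S/\Gamma\to X^S$.
\end{lem}

\begin{proof}
The kernel of $\Gamma\to N/T$ is $\ker\lambda$ by definition. For $n\in N$, the
elements $n$ and $\sigma(n)$ induce the same automorphism of $S$, so
$n\sigma(n)^{-1}\in T$. By Lemma \ref{torus}(a) there is $t\in T$ with
$tn\,\sigma(tn)^{-1}=t\sigma(t)^{-1}\cdot n\sigma(n)^{-1}\in S$. Then
$tnS\in\Gamma$ maps to $nT$.

We have $X^S=T$ and $Y^S=N/S\times S$. By Lemma \ref{torus}(a), $q$ already maps
$T/S\times S$ onto $T$. Suppose that $q(gS,s)=q(gnS,s')$ with $g,n\in N$. Then
$s=ns'\sigma(n)^{-1}=(ns'n^{-1})\,n\sigma(n)^{-1}$. Hence $nS\in\Gamma$ and
$(gnS,s')=(gS,s)\cdot nS$.
\end{proof}

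\begin{lem}\label{degree}
For suitable orientations, $\deg q=|\Gamma|$.
\end{lem}

\begin{proof}
Orient $Y$ and $X$ by translating compatible orientations of
$\lie s^\perp\oplus\lie s=\lie g$. For $\xi\in\lie s^\perp$, $\eta\in\lie s$ and
$s\in S$,
$$q(\exp(\xi)S,\ \exp(\eta)s)=\exp(\xi)\exp(\eta)\exp(-\Ad_s\sigma\,\xi)\,s .$$
So the Jacobian of $q$ at $(S,s)$ is
$$J(s)=\det\big(1-\Ad_s\sigma\,\big|\,\lie s^\perp\big).$$
This is non-negative, because $\Ad_s\sigma$ is orthogonal: its real eigenvalues
are $\pm1$ and the others come in conjugate pairs. Since $G$ is connected and
$q$ is equivariant, $q$ preserves orientation at every regular point. It
remains to find a regular value with $|\Gamma|$ preimages.

Diagonalize $\sigma$ and $S$ simultaneously on $\lie s^\perp\otimes\C$. Then
$J=\prod_i(1-c_i\chi_i)$ for scalars $c_i$ and characters $\chi_i$ of $S$. By
(\ref{maximal}) none of these analytic factors vanishes identically, so we can
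fix $s$ with $J(s)\neq0$. The stabilizer of $s\in X$ has Lie algebra
$\ker(1-\Ad_s\sigma)=\lie s$, so its identity component is $S$. The stabilizer
of any $y\in q^{-1}(s)$ is a conjugate of $S$ that fixes $s$, and hence equals
$S$. Thus $q^{-1}(s)\subseteq Y^S$. By Lemma \ref{fixed}, this fibre is the
$\Gamma$-orbit of the regular point $(S,s)$, so it consists of $|\Gamma|$ regular
points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{totorus}]
By Lemmas \ref{torus}(c), \ref{fixed} and \ref{degree}, the integer
$\deg q=|\Gamma|=|\ker\lambda|\,|W_\sigma|$ is invertible in $R$. Theorem
\ref{general} applies with $Z=S$. Since $q\circ j$ is the inclusion
$S\subseteq X$, it shows that restriction is an isomorphism
$$H_G^*(X;R)\cong H^*(BS\times S;R)^\Gamma .$$
By Lemma \ref{model}, this is the restriction from $BL_\sigma G$ to
$BLS\simeq BS\times S$.

According to (\ref{action}), the element $nS\in\Gamma$ acts on
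$Y_{hG}=EG/S\times S$ by
$$(eS,s)\mapsto\big(enS,\ (n^{-1}sn)\cdot n^{-1}\sigma(n)\big).$$
Translation by $n^{-1}\sigma(n)\in S$ is homotopic to the identity. What remains
is the map of $BS\times S$ induced by conjugating $S$ by $n^{-1}$. As $\Gamma$
maps onto $W_\sigma$, the two groups have the same invariants.
\end{proof}

\section{Proof of Theorem \ref{main}}

The assertions about $T$ and $W_\sigma$ are Lemma \ref{torus}(b). Put
$K=G_0^\sigma$. Since $K\cap T=C_K(S)=S$, the Weyl group $W_K=N_K(S)/S$ is a
subgroup of $W_\sigma$, and its order is invertible in $R$. Apply Proposition
\ref{totorus} to $(K,\mathrm{id})$ and to $(G,\sigma)$. In the sequence of
restrictions
$$H^*(BL_\sigma G;R)\longrightarrow H^*(BLK;R)\longrightarrow H^*(BLS;R),$$
the second map is injective with image the $W_K$-invariants, and the composite
is injective with image the $W_\sigma$-invariants. Therefore the first map is
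injective, and its image consists of the classes that are $W_\sigma$-invariant
in $H^*(BLS;R)$. \qed

\begin{rmk}\label{reading}
When $W_\sigma$ preserves the subring $H^*(BLK;R)$, for instance when $W_K$ is
normal in $W_\sigma$, these are the invariants of an action on that subring. In
general they have to be taken in the larger ring. Consider the example from
\cite[\S6]{ba} in which $G=SU(3)$ and $\sigma$ is conjugation by
$\mathrm{diag}(1,-1,-1)$. Here $W_K=\lie S_2$ and $W_\sigma=\lie S_3$, and
$H^2(BLK;\Q)$ is a line in the irreducible representation $H^2(BS;\Q)$ of
$\lie S_3$. Let $c$ span this line. Any finite group of graded ring
automorphisms of $H^*(BLK;\Q)$ fixes $c^2$. However, $c^2$ is not
$\lie S_3$-invariant in $H^*(BLS;\Q)$, so it does not come from $BL_\sigma G$.
\end{rmk}

\section{An example}

Let $\sigma$ be complex conjugation on $SU(n)$, $n\geq3$, and put
$k=\lfloor n/2\rfloor$. Then $m=2$ and $G_0^\sigma=SO(n)$. The weights of $S$ on
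$\C^n$ are $\pm e_1,\dots,\pm e_k$, together with $0$ if $n$ is odd, each with
multiplicity one. It follows that $W_\sigma$ is the group of all signed
permutations of the $e_i$, of order $2^kk!$. Theorem \ref{main} therefore applies
whenever $2\cdot k!$ is invertible, whereas \cite{ba} requires $n!$ to be
invertible. For odd $n$ this group is the Weyl group of $SO(n)$, and we obtain
$$H^*\big(BL_\sigma SU(2k+1);\Z[\tfrac1{2\cdot k!}]\big)\cong
H^*\big(BLSO(2k+1);\Z[\tfrac1{2\cdot k!}]\big).$$

\begin{thebibliography}{99}

\bibitem{ab} M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant
cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem{ba2} T.~J. Baird, \emph{Cohomology of the space of commuting $n$-tuples
in a compact Lie group}, Algebr. Geom. Topol. \textbf{7} (2007), 737--754.

\bibitem{ba} T.~J. Baird, \emph{Classifying spaces of twisted loop groups},
Algebr. Geom. Topol. \textbf{16} (2016), 211--229; arXiv:1312.7450.

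\bibitem{btd} T.~Br\"ocker and T.~tom Dieck, \emph{Representations of compact
Lie groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem{bz} J.-L. Brylinski and B.~Zhang, \emph{Equivariant $K$-theory of simply
connected Lie groups}, arXiv:dg-ga/9710035.

\bibitem{fht} D.~S. Freed, M.~J. Hopkins and C.~Teleman, \emph{Loop groups and
twisted $K$-theory III}, Ann. of Math. \textbf{174} (2011), 947--1007;
arXiv:math/0312155.

\bibitem{kk} D.~Kishimoto and A.~Kono, \emph{On the cohomology of free and
twisted loop spaces}, J. Pure Appl. Algebra \textbf{214} (2010), 646--653.

\bibitem{re} M.~Reeder, \emph{On the cohomology of compact Lie groups},
Enseign. Math. \textbf{41} (1995), 181--200.

\bibitem{des} J.~de Siebenthal, \emph{Sur les groupes de Lie compacts non
connexes}, Comment. Math. Helv. \textbf{31} (1956), 41--89.

\bibitem{we} R.~Wendt, \emph{Weyl's character formula for non-connected Lie
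groups and orbital theory for twisted affine Lie algebras}, J. Funct. Anal.
\textbf{180} (2001), 31--65; arXiv:math/9909059.

\end{thebibliography}
\end{document}
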